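\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\Large\bf The exact error of weighted approximations in $D[0,1]$ for partial sum and self-normalized partial sum processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf ABSTRACT}
\begin{center}
\begin{minipage}{125mm}
Let $S_n$ be the partial sums of centered i.i.d.\ random variables in the domain of attraction of the normal law. We determine how closely $\{S_{[nt]},\,0\le t\le1\}$ can be approximated by a Wiener process in a sup-norm with weight $q$. Whenever $t^{1/2}/q(t)\to0$ as $t\downarrow0$, the smallest error over all couplings is an explicit deterministic sequence, up to $o_P(1)$. One Wiener process attains it for all weights and all cut-offs at once. The boundary weight $t^{1/2}$ and weights depending on $n$ are also treated. We obtain a necessary and sufficient test for weighted approximation with arbitrary positive $q$, and show that the same test governs the self-normalized process. A problem of Cs\"org\H{o}, Szyszkowicz and Wang on sup-functionals is solved as a corollary.
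\end{minipage}
\end{center}

\section{Introduction and main results}

Let $X,X_1,X_2,\ldots$ be non-degenerate i.i.d.\ random variables, and put $S_n=\sum_{j\le n}X_j$ and $V_n^2=\sum_{j\le n}X_j^2$. We assume throughout that $EX=0$ and that $X$ is in the domain of attraction of the normal law, so that $l(x)=EX^2I(|X|\le x)$ is slowly varying at infinity. With $b=\inf\{x\ge1:l(x)>0\}$, define
\[
\eta_j=\inf\{s\ge b+1:\ l(s)/s^2\le1/j\},\qquad \si(x)=l^{1/2}(\eta_{[x]}),\qquad b_n=\sqrt n\,\si(n).
\]
The function $\si$ is positive, nondecreasing and slowly varying on $[1,\infty)$, and $\si^2(\infty)=EX^2\le\infty$. It is classical that $\eta_n=b_n$ for large $n$, $nP(|X|>\eta_n)\to0$, $S_n/b_n\to_dN(0,1)$ and $V_n/b_n\to_P1$. We read $\log\log x$ as $\log\log\max(x,e^e)$.

Call $q:(0,1]\to(0,\infty)$ \emph{positive} if $\inf_{\delta\le t\le1}q(t)>0$ for every $\delta>0$. Let $Q$ consist of the measurable positive functions that are nondecreasing near zero, and set
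\[
I(q,c)=\int_0^1t^{-1}\exp(-cq^2(t)/t)\,dt .
\]
Our starting point is the main theorem of Cs\"org\H{o}, Szyszkowicz and Wang [CsSzW] (2008).

\medskip\noindent{\bf Theorem A.} {\it Let $q\in Q$. A suitable probability space carries the $X_j$ and a standard Wiener process $W$ for which
\[
\sup_{\tau_n\le t\le1}\big|S_{[nt]}/b_n-W(nt)/\sqrt n\big|\big/q(t)
\]
is {\rm(a)} $o_P(1)$ with $\tau_n=1/n$, if $I(q,c)<\infty$ for all $c>0$; {\rm(b)} $O_P(1)$ with $\tau_n=1/n$, if $I(q,c)<\infty$ for some $c>0$; {\rm(c)} $o_P(1)$ with some $\tau_n\to0$, if $I(q,c)<\infty$ for some $c>0$.}

\medskip
When $EX^2<\infty$, one may take $\tau_n=1/n$ in (c) by Szyszkowicz (1997). CsSzW (2008) give an example with infinite variance in which their Wiener process does not allow this. Theorem A does not tell which laws and cut-offs allow an $o_P(1)$ error, how large the error is otherwise, or whether another Wiener process would do better. We answer these questions, without monotonicity or integral conditions on the weight.

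Let $q_n:[1/n,1]\to(0,\infty]$ be arbitrary functions such that
\begin{equation}\label{w}
w_n(t):=t^{1/2}/q_n(t)\quad\mbox{is bounded uniformly in $n$ and $t$.}
\end{equation}
A fixed weight $q$ with cut-off $\tau_n\in[1/n,1]$ corresponds to $q_n=q$ on $[\tau_n,1]$ and $q_n=\infty$ elsewhere. For a Wiener process $W$ put
\[
\Delta_n(W)=\sup_{1/n\le t\le1}\big|S_{[nt]}/b_n-W(nt)/\sqrt n\big|\big/q_n(t).
\]
A \emph{coupling} is any sequence of standard Wiener processes $W_n$, each defined jointly with $X_1,\ldots,X_n$. It may depend on the weights.

Let $B_i=(2^{-i-1},2^{-i}]$, $i\ge0$. For a bounded function $f\ge0$ on $(0,1]$ that vanishes near zero, define
\[
N(f)=\inf\Big\{a>0:\ \sum_{i\ge0}\exp\Big(-\frac{a^2}{2f_i^2}\Big)\le\frac12\Big\},\qquad f_i=\sup_{B_i}f,
\]
where terms with $f_i=0$ are omitted. Finally, let
\[
\rho_n(t)=\si(nt)/\si(n),\qquad K_n(u,v)=N(w_nI_{[u,v]}),
\]
\begin{align}
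\ka_n&=\sup_{1/n\le u\le1}\big(1-\rho_n(u)\big)K_n(1/n,u),\label{kappa}\\
\alpha_n&=\sup_{1/n\le t\le1}w_n(t)\big(1-\rho_n(t)+(nt)^{-1}\big).\nonumber
\end{align}
In (\ref{kappa}) the first factor depends only on the law of $X$ and the second only on the weight.

\begin{thm}\label{t1}
There is a probability space carrying $X_1,X_2,\ldots$ and a standard Wiener process $W$ such that the following holds for all weights satisfying {\rm(\ref{w})}.
\begin{itemize}
\item[\rm(a)] $\Delta_n(W)=\ka_n+O_P(1)$, and $\Delta_n(W_n)\ge\ka_n-O_P(1)$ for every coupling.
\item[\rm(b)] If
\begin{equation}\label{cond}
\alpha_n/(1+\ka_n)\to0,
\end{equation}
then $\Delta_n(W)=\ka_n+o_P(1)$, and $\Delta_n(W_n)\ge\ka_n-o_P(1)$ for every coupling.
\item[\rm(c)] If $EX^2=\infty$ and {\rm(\ref{cond})} fails, then no coupling satisfies $\Delta_n(W_n)\le\ka_n+o_P(1)$.
\end{itemize}
\end{thm}

{\bf Remark 1.} Condition (\ref{cond}) holds whenever $\ka_n\to\infty$. It also holds for every positive $q$ with $t^{1/2}/q(t)\to0$ as $t\downarrow0$, and every cut-off, because then $\alpha_n\to0$ by slow variation. This includes all weights of Theorem A (cf.\ Cs\"org\H{o}, Cs\"org\H{o}, Horv\'ath and Mason [CsCsHM] (1986)). If $EX^2<\infty$, it holds as soon as $\sup_{t\le H/n}w_n(t)\to0$ for each $H$. Along subsequences on which the ratio in (\ref{cond}) stays away from zero, the error is $O_P(1)$ by (a), and we do not identify its optimal law. Assumption (\ref{w}) is a normalization, since $\Delta_n$, $\ka_n$ and $\alpha_n$ are all homogeneous in $w_n$.

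\medskip
Theorem \ref{t1} leads to a test of Chibisov--O'Reilly type that involves both the weight and the law of $X$. For a fixed $q$ with cut-off $\tau_n$, let
\begin{align*}
\Sigma_n(c)&=\sum_{i\ge0}\exp\Big(-c\inf_{t\in B_i,\ t\ge\tau_n}\frac{q^2(t)}{t(1-\rho_n(t))^2}\Big),\\
I_n(q,c)&=\int_{\tau_n}^1t^{-1}\exp\Big(-\frac{c\,q^2(t)}{t(1-\rho_n(t))^2}\Big)dt,
\end{align*}
with $\inf\emptyset=1/0=\infty$.

\begin{thm}\label{t2}
Let $q$ be any positive function.
\begin{itemize}
\item[\rm(a)] Let $\tau_n=1/n$. Some coupling has error $o_P(1)$ if and only if $t^{1/2}/q(t)\to0$ as $t\downarrow0$ and $\Sigma_n(c)\to0$ for all $c>0$. Some coupling has error $O_P(1)$ if and only if $t^{1/2}/q(t)$ is bounded and $\sup_n\Sigma_n(c)<\infty$ for some $c>0$.
\item[\rm(b)] Let $t^{1/2}/q(t)\to0$ and let $\tau_n\in[1/n,1]$ be arbitrary. Some coupling has error $o_P(1)$ if and only if $\Sigma_n(c)\to0$ for all $c>0$.
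\end{itemize}
In each case the process $W$ of Theorem \ref{t1} may be used. If $q\in Q$, then $\Sigma_n(c)$ may be replaced by $I_n(q,c)$.
\end{thm}

The first corollary concerns the weight of the counterexample in CsSzW (2008). By Theorem \ref{t1}(b), $\ka_n$ is here the optimal error up to $o_P(1)$.

\begin{cor}\label{c1}
Let $q^2(t)=t\log\log(1/t)$, $\tau_n\to0$ and $T_n=\log(1/\tau_n)$. Then
\begin{equation}\label{lil}
\ka_n=\sup_{0\le\beta\le1}\sqrt{2\beta}\,\big\{1-\rho_n\big(\tau_n\exp(T_n^\beta)\big)\big\}+o(1).
\end{equation}
\begin{itemize}
\item[\rm(a)] For $\tau_n=1/n$, an error $o_P(1)$ is attainable if and only if $\ell(y)=l(\exp(e^y))$ is slowly varying. If $\ell$ is regularly varying with index $\gamma>0$, then $\ka_n\to\sqrt2\,\gamma(1+\gamma)^{-1-1/\gamma}$.
\item[\rm(b)] Let $l(x)\sim C(\log x)^\gamma$ with $C,\gamma>0$. If $T_n/\log n\to a$, then $\ka_n\to\sqrt2\,(1-(1-a)^{\gamma/2})$. An error $o_P(1)$ is thus attainable if and only if $\tau_n=n^{-o(1)}$.
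\end{itemize}
\end{cor}

For example, with $\tau_n=1/n$ the optimal error tends to $0$, $\sqrt2/4$ and $\sqrt2$ when $l(x)$ is asymptotic to $\log\log\log x$, $\log\log x$ and $\log x$, respectively. Next, the moment assumption of Szyszkowicz (1997) turns out to be necessary.

\begin{cor}\label{c2}
We have $EX^2<\infty$ if and only if, for each $q\in Q$ with $I(q,c)<\infty$ for some $c>0$, some coupling has error $o_P(1)$ with $\tau_n=1/n$.
\end{cor}

The boundary weight $t^{1/2}$ lies outside Theorem A.

\begin{cor}\label{c3}
Let $q(t)=t^{1/2}$, $\tau_n=1/n$ and
\[
m_n=\max_{k\le n}\big(1-\si(k)/\si(n)\big)\sqrt{2\log\log k}.
\]
If $EX^2I(|X|>x)=O((\log\log x)^{-1/2})$, then $\Delta_n(W)=O_P(1)$. In all other cases $m_n\to\infty$, $\Delta_n(W)=m_n+o_P(1)$, and $\Delta_n(W_n)\ge m_n-o_P(1)$ for every coupling.
\end{cor}

We now turn to self-normalization. Let $d_n>0$ be a function of $X_1,\ldots,X_n$ with $\la_n:=b_n/d_n\to_P1$. The main example is $d_n=V_n$, redefined as $1$ on the event $V_n=0$. For $\la>0$ put
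\[
\ka_n(\la)=\sup_{1/n\le u\le1}\max\Big\{(1-\la\rho_n(u))K_n(1/n,u),\ (\la\rho_n(u)-1)K_n(u,1)\Big\}.
\]
Then $\ka_n(1)=\ka_n$ and
\begin{equation}\label{lip}
|\ka_n(\la)-\ka_n|\le|\la-1|\,K_n(1/n,1).
\end{equation}

\begin{thm}\label{t3}
Replace $b_n$ by $d_n$ in the definition of $\Delta_n$.
\begin{itemize}
\item[\rm(a)] Parts {\rm(a)} and {\rm(b)} of Theorem \ref{t1} hold with the same $W$, with $\ka_n(\la_n)$ in place of $\ka_n$, and with convergence in probability in {\rm(\ref{cond})}.
\item[\rm(b)] For $d_n=V_n$, Theorem \ref{t2}{\rm(a)} holds unchanged, with the same deterministic $\Sigma_n(c)$, for every positive $q$.
\end{itemize}
\end{thm}

For the weights of Theorem A we have $\sup_{0<t\le1}|W(t)|/q(t)<\infty$ a.s.\ (CsCsHM (1986)), so $K_n(1/n,1)$ is bounded by Lemma \ref{l2} below. By (\ref{lip}), Corollaries \ref{c1} and \ref{c2} therefore hold for $V_n$ as well.

\begin{cor}\label{c4}
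For every positive function $q$, as random variables in $[0,\infty]$,
\[
d_n^{-1}\sup_{0<t\le1}|S_{[nt]}|/q(t)\ \to_d\ \sup_{0<t\le1}|W(t)|/q(t).
\]
\end{cor}

{\bf Remark 2.} With $d_n=b_n$ and $q\in Q$, Corollary \ref{c4} gives an affirmative answer to the problem in Remark 2 of CsSzW (2008), where the result was obtained for $q$ nondecreasing on all of $(0,1]$.

\medskip
Section 2 derives all these results from Proposition \ref{p1}, which is proved in Section 3. The letter $A$ stands for positive constants that may change from line to line.

We close this section with some earlier work. Weighted approximations go back to Chibisov (1964) and O'Reilly (1974), and the use of the class ``$I(q,c)<\infty$ for some $c$'' to CsCsHM (1986). For partial sums, Cs\"org\H{o} and Horv\'ath (1988) assumed more than two moments. Szyszkowicz (1997) assumed two, and Cs\"org\H{o}, Norvai\v{s}a and Szyszkowicz (1999) removed monotonicity of the weight in that setting. The idea of approximating by normal variables with truncated variances is due to Major (1979). Almost sure approximations under infinite variance were given by Mijnheer (1980) and Einmahl (2007). Our construction, like that of CsSzW (2008), combines truncation with Sakhanenko's inequality, and Proposition \ref{p1} refines their Proposition 1. The idea that an approximation needs to be accurate only where the process is large comes from Einmahl (1989), who built on Feller's double truncation. See also Dierickx and Einmahl (2018), who use the approximant $\si(k)W(k)$ under finite variance.

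\section{Proofs of the main results}

We begin with three lemmas. The first is due to Sakhanenko (1984, 1985), in the form of Lemma 1 of CsSzW (2008) with $p=3$.

\begin{lem}\label{l1}
Independent centered random variables $\xi_1,\ldots,\xi_m$ with variances $\theta_i^2$ and finite third moments can be defined jointly with independent $N(0,1)$ variables $Y_1,\ldots,Y_m$ so that, with an absolute constant $A$,
\[
P\Big(\max_{k\le m}\Big|\sum_{i\le k}(\xi_i-\theta_iY_i)\Big|\ge x\Big)\le Ax^{-3}\sum_{i\le m}E|\xi_i|^3,\qquad x>0.
\]
\end{lem}

The functional $N$ is monotone and positively homogeneous. If $a\le f\le a'$ on a set meeting exactly $\nu\ge1$ blocks $B_i$, and $f=0$ elsewhere, then
\begin{equation}\label{N1}
a\sqrt{2\log(2\nu)}\le N(f)\le a'\sqrt{2\log(2\nu)}.
\end{equation}
Since $\sum x_i^2\le(\sum x_i)^2$ for $x_i\ge0$, we also have
\begin{equation}\label{N2}
N(\max(f,g))\le\sqrt2\max(N(f),N(g)).
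\end{equation}
For a standard Wiener process write $U(t)=W(t)/\sqrt t$ and $M(f)=\sup_tf(t)|U(t)|$. Suprema of this kind, and $\Delta_n$, are measurable for arbitrary weights: the processes are piecewise continuous, so one may restrict to a countable dense subset of the graph of the weight on each piece.

The next lemma is a quantitative form of the usual Borel--Cantelli proof of integral tests.

\begin{lem}\label{l2}
Let $0\le f\le s$ vanish near zero, and let $N=N(f)$. With an absolute constant $A$,
\begin{equation}\label{conc}
P(|M(f)-N|>x)\le A\Big(1+\frac Nx\Big)\exp\Big(-\frac{x(x+N)}{16s^2}\Big),\qquad x>0.
\end{equation}
In particular, this probability is at most $A\exp(-x^2/(16s^2))$ for $x\ge s$.
\end{lem}

\noindent{\bf Proof.} Assume $f\not\equiv0$, and consider only those $i$ with $f_i>0$. The numbers $g_i=N/f_i$ satisfy $\sum_ie^{-g_i^2/2}=1/2$. Hence $g_i>1$, and also $g_i\ge N/s$.

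Given $h>0$, divide $B_i$ into $m=\lceil h^2\rceil$ intervals whose endpoints have ratio $2^{1/m}$. The maximal inequality for $W$ gives
\[
P\big(\sup_{B_i}|U|>h\big)\le2m\exp(-2^{-1/m}h^2/2)\le3(1+h^2)e^{-h^2/2}.
\]
Take $h^2=(N+x)^2/f_i^2=(1+\delta)g_i^2$, where $\delta=x(x+2N)/N^2$. Since $g_i^2e^{-\delta g_i^2/4}\le A/\delta$, we get
\[
P(M(f)>N+x)\le A\sum_i(1+\delta)g_i^2e^{-\delta g_i^2/2}e^{-g_i^2/2}\le A(1+1/\delta)e^{-\delta N^2/(4s^2)}.
\]
This is within the bound (\ref{conc}).

For the lower tail let $x<N$. Choose $t_i\in B_i$ with $f(t_i)\ge f_i(N-x)/(N-x/2)$. Let $\nu$ count the events
\[
C_i=\{|U(t_i)|>g_i(1-x/(2N))\}
\]
that occur. If $\nu\ge1$, then $M(f)>N-x$. The standard normal tail bound and the inequality $e^y\ge2\sqrt y$ yield
\[
E\nu\ge A^{-1}\sum_ig_i^{-1}e^{g_i^2x/(4N)}e^{-g_i^2/2}\ge A^{-1}\sqrt{x/N}\,e^{xN/(8s^2)}.
\]
By Gebelein's (1941) inequality, the correlation between functions of two jointly normal variables is bounded in absolute value by that of the variables. Hence
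\[
|{\rm Cov}(I_{C_i},I_{C_j})|\le2^{-(|i-j|-1)/2}\sqrt{P(C_i)P(C_j)},
\]
and ${\rm Var}\,\nu\le A\,E\nu$. Thus $P(\nu=0)\le A/E\nu$, which completes (\ref{conc}) because $N\ge(x+N)/2$. For $x\ge s$, the factor $(1+N/x)e^{-xN/(16s^2)}$ is bounded. \hfill$\Box$

\begin{lem}\label{l3}
For every $\ep\in(0,1)$ there is $L\ge1$ with the following property. Let $(f_u)$ be a family of functions as in Lemma \ref{l2}, with a common bound $s$, that is pointwise monotone in a real parameter $u$. Then, with probability at least $1-\ep$, simultaneously for all $u$,
\[
|M(f_u)-N(f_u)|\le Ls,\quad\mbox{and}\quad|M(f_u)-N(f_u)|\le\ep s\ \mbox{ if }N(f_u)\ge Ls.
\]
\end{lem}

\noindent{\bf Proof.} Take $s=1$. Let the $k$th group consist of those $u$ with $k\ep/2\le N(f_u)<(k+1)\ep/2$. The supremum and infimum of $M(f_u)$ over a group are monotone limits along deterministic sequences of parameters. So (\ref{conc}) with $x=\ep/2$ shows that
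\[
P\big(|M(f_u)-N(f_u)|>\ep\mbox{ for some $u$ in group }k\big)\le A(k+2)e^{-k\ep^2/64}.
\]
Choose $k_0$ so that these bounds sum to at most $\ep/2$ over $k\ge k_0$. Again by a monotone limit, the supremum of $M(f_u)$ over the remaining groups exceeds $k_0\ep/2+x$ with probability at most $Ae^{-x^2/16}$, for $x\ge1$. Choose $x$ to make this at most $\ep/2$, and let $L=k_0\ep/2+x$. \hfill$\Box$

\pf{Proof of Theorem \ref{t1} and Theorem \ref{t3}(a).} For $1/n\le t\le1$ write
\[
G_n(t)=\frac{S_{[nt]}}{b_n\sqrt t},\qquad U_n(t)=\frac{W(nt)}{\sqrt{nt}},\qquad D_n(t)=|G_n(t)-\rho_n(t)U_n(t)|.
\]
The Wiener process of the theorem is supplied by the following proposition.

\begin{prop}\label{p1}
The $X_j$ and a standard Wiener process $W$ can be constructed so that, for every $\ep\in(0,1)$, there is $L\ge1$ with the following property. For all large $n$, with probability at least $1-\ep$, every $t\in[1/n,1]$ with $D_n(t)>\ep$ satisfies
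\begin{equation}\label{exc}
D_n(t)+|U_n(t)|\le L,\qquad\rho_n(t)\ge1/L,\qquad1-\rho_n(t)+(nt)^{-1}\ge1/L.
\end{equation}
\end{prop}

Points with $D_n(t)>\ep$ will be called \emph{exceptional}. At such a point $w_nD_n\le L^2\alpha_n$. Consequently,
\begin{equation}\label{wD}
\sup_tw_n(t)D_n(t)=O_P(1),\qquad\mbox{and this supremum is $o_P(1)$ if $\alpha_n\to0$.}
\end{equation}

We treat a general $d_n$; Theorem \ref{t1} is the case $\la_n=1$. By scaling, assume $w_n\le1$. Let $W_n$ be any coupling. By drawing $W$ from its conditional law given $X_1,\ldots,X_n$, we may put $W$ and $W_n$ on one probability space. Drop the index $n$, and write $U'(t)=W_n(nt)/\sqrt{nt}$, $\la=\la_n$ and $\ka=\ka_n(\la_n)$. The two errors are
\[
\Delta=\sup w|\la G-U|,\qquad\Delta'=\sup w|\la G-U'|.
\]

For $u\in[1/n,1]$ let $J^-=[1/n,u]$ and $J^+=[u,1]$, and set
\[
c^-=(1-\la\rho(u))_+,\qquad c^+=(\la\rho(u)-1)_+,\qquad K^\pm=N(wI_{J^\pm}).
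\]
Let $M^\pm$, $M'^\pm$ and $\Gamma^\pm$ be the suprema over $J^\pm$ of $w|U|$, $w|U'|$ and $w|G|$, respectively. Since $\rho$ is nondecreasing,
\begin{equation}\label{rep}
\ka=\sup_{u,\pm}c^\pm K^\pm,\qquad{\cal M}:=\sup_tw|1-\la\rho||U|=\sup_{u,\pm}c^\pm M^\pm.
\end{equation}

Fix $\ep\in(0,1/2)$, and let $L$ be large enough for both Proposition \ref{p1} and Lemma \ref{l3}. Let $E=\{t:1-\rho(t)\ge\ep/(2L)\}$. We work on the event where:
\begin{itemize}
\item $|\la-1|\le\ep/(2L)$ and the conclusion of Proposition \ref{p1} holds;
\item the conclusion of Lemma \ref{l3} holds, for both $U$ and $U'$, for the families $wI_{J^-}$ and $wI_{J^+}$ with $s=1$, and for the family $wI_{E\cap J^-}$ with $s=2L\alpha/\ep$.
\end{itemize}
For large $n$ this event has probability at least $1-8\ep$. On it, $\la\le5/4$ and $c^\pm\le1$.

The triangle inequality gives $\Delta'\ge M'^--\la\Gamma^-$ and $\Delta'\ge\la\Gamma^+-M'^+$. Suppose that, for some $u$, one of the signs with $c^\pm>0$, and some $e\ge0$,
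\begin{equation}\label{star}
|M^\pm-K^\pm|\le e,\qquad|M'^\pm-K^\pm|\le e,\qquad\pm(\rho(u)M^\pm-\Gamma^\pm)\le e.
\end{equation}
Substitution then gives
\begin{equation}\label{low}
\Delta'\ge c^\pm K^\pm-4e.
\end{equation}
By monotonicity of $\rho$, the last inequality of (\ref{star}) holds whenever $e\ge\sup wD$.

Now (\ref{star}) always holds with $e=L$. Hence $\Delta'\ge\ka-4L$, and $\Delta\le{\cal M}+2L\le\ka+3L$. The lower bound applies also to $W_n=W$, so (a) follows.

Under (\ref{cond}), one of the next two cases occurs with probability tending to one.

\smallskip
\emph{Case 1: $\ka\ge3L^2$.} We have $c^\pm M^\pm\le\ka+\ep$ if $K^\pm\ge L$, and $c^\pm M^\pm\le2L\le\ka$ otherwise. Thus ${\cal M}\le\ka+\ep$. At exceptional points $w|\la G-U|\le2L\le\ka$ by (\ref{exc}). At all other points $w|\la G-U|\le{\cal M}+2\ep$. Therefore $\Delta\le\ka+3\ep$.

Choose $u$ and a sign with $c^\pm K^\pm\ge\ka-\ep$. Then $K^\pm\ge L$, so the first two inequalities of (\ref{star}) hold with $e=\ep$, and $M^\pm>L^2$. We check the third with $e=\ep$. Exceptional points have $w|U|\le L$ and $w|G|\le L$. For the plus sign, they can therefore be omitted from the supremum $M^+$, which gives $\Gamma^+\ge\rho(u)M^+-\ep$. For the minus sign, an exceptional $t\le u$ forces $\rho(u)\ge1/L$. Then $w(t)|G(t)|\le L\le\rho(u)M^-$, and so $\Gamma^-\le\rho(u)M^-+\ep$. By (\ref{low}), $\Delta'\ge\ka-5\ep$.

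\smallskip
\emph{Case 2: $\alpha\le\ep^2/(2L^2)$.} Here $\sup wD\le\ep$. Consider any $u$ and sign with $c^\pm>0$. There are three possibilities.
\begin{itemize}
\item If $K^\pm\ge L$, then (\ref{star}) holds with $e=\ep$.
\item If $K^\pm<L$ and $c^\pm\le\ep/L$, then $c^\pm K^\pm\le\ep$ and $c^\pm M^\pm\le2\ep$.
\item If $c^\pm>\ep/L$, then the sign is minus and $1-\rho(u)\ge\ep/(2L)$, so $J^-\subset E$. The third family gives (\ref{star}) with $e=\ep$, because $L\cdot2L\alpha/\ep\le\ep$.
\end{itemize}
By (\ref{rep}) and (\ref{low}), $\Delta\le{\cal M}+2\ep\le\ka+4\ep$ and $\Delta'\ge\ka-4\ep$.

\smallskip
Since $\ep$ is arbitrary, (b) is proved.

For (c) we have $\la=1$. The sequence $\alpha_n$ is bounded, so along a subsequence $\ka_n$ is bounded and $\alpha_n$ stays away from zero. We can then choose $t_n$ and $a>0$ with $w_n(t_n)\ge a$ and $1-\rho_n(t_n)+(nt_n)^{-1}\ge a$. Pass to a further subsequence on which either $nt_n$ is bounded, or $nt_n\to\infty$ and $\rho_n(t_n)$ converges. In both cases $G_n(t_n)\to_drZ$ with $Z$ standard normal and $0\le r<1$; in the first, $r=0$ because $\si(n)\to\infty$. For any $y>0$ and all sufficiently large $z$, along this subsequence,
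\[
\liminf P(\Delta_n(W_n)>y)\ge P(|Z|>z+y/a)-P(r|Z|\ge z)>0.
\]
Taking $y$ larger than $\sup\ka_n+1$ along the subsequence proves (c). \hfill$\Box$

\pf{Proof of Theorem \ref{t2}.} Put $w(t)=t^{1/2}/q(t)$. We first prove that the conditions on $w$ in (a) are necessary. Suppose that some coupling has error $o_P(1)$ while $w\not\to0$, or error $O_P(1)$ while $w$ is unbounded. Take $t_k\to0$ with $\inf_k w(t_k)>0$ in the first case and $w(t_k)\to\infty$ in the second. Along $n=[3/(2t_k)]$ we have $nt_k\to3/2$, and
\[
\frac{X_1}{\si(n)\sqrt{nt_k}}-\frac{W_n(nt_k)}{\sqrt{nt_k}}\to_P0.
\]
The second term is standard normal. The limit of the first has variance $2/3$ if $EX^2<\infty$, and is zero otherwise. This is a contradiction.

Now let $w$ be bounded, and put $f_n=w_n(1-\rho_n)\le\alpha_n$. By (\ref{wD}) and Lemma \ref{l2}, $\Delta_n(W)=N(f_n)+O_P(1)$. If $w\to0$, the remainder is $o_P(1)$. Comparison with Theorem \ref{t1} gives $\ka_n=N(f_n)+O(1)$, and $\ka_n=N(f_n)+o(1)$ if $w\to0$. An error $O_P(1)$ is therefore attainable exactly when $N(f_n)$ is bounded. If $w\to0$, an error $o_P(1)$ is attainable exactly when $N(f_n)\to0$.

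By definition, $N(f_n)\le a$ if and only if $\Sigma_n(a^2/2)\le1/2$. Moreover,
\[
\Sigma_n(pc)\le\Sigma_n(c)^p\quad(p\ge1),\qquad\Sigma_n(c+c')\le\Sigma_n(c)\exp(-c'/\sup w^2).
\]
These relations yield (a) and (b).

Finally, let $q\in Q$ be nondecreasing on $(0,\delta]$. Clearly $I_n(q,c)\le\Sigma_n(c)$. The function $q/(1-\rho_n)$ is nondecreasing on $[\tau_n,\delta]$. Hence, if $B_i\cup B_{i+1}\subset[\tau_n,\delta]$, the $i$th term of $\Sigma_n(4c)$ is at most $1/\log2$ times the contribution of $B_{i+1}$ to $I_n(q,c)$. Only boundedly many other terms are nonzero, so
\[
\Sigma_n(4c)\le2I_n(q,c)+A\exp(-4c/\alpha_n^2).
\]
This proves the last assertion. \hfill$\Box$

\pf{Proof of Corollary \ref{c1}.} Write $u=\tau_ne^v$. If $0\le v\le T_n/2$, then $w_n^{-2}=\log T_n+O(1)$ on $[\tau_n,u]$. By (\ref{N1}), uniformly in such $v$,
\[
K_n^2(1/n,u)=2\log(1+v)/\log T_n+o(1).
\]
Thus $K_n(1/n,u)$ is $o(1)$ for $v\le1$, equals $\sqrt{2\beta}+o(1)$ for $v=T_n^\beta\le T_n/2$, and is at least $\sqrt2-o(1)$ for larger $v$.

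On the other hand, $\sum_{i\ge1}i^{-a^2/2}<\infty$ for every $a>\sqrt2$. Hence $K_n(1/n,1)$ is bounded, and for each such $a$ there is $\delta>0$ with $K_n(1/n,\delta)\le a$ for all large $n$. Since $\rho_n\to1$ uniformly on $[\delta,1]$, we obtain (\ref{lil}).

For (a), put $y=\log\log n$. As $\log\log\eta_k=\log\log k+O(1)$, the square of the value of $\rho_n$ in (\ref{lil}) is
\[
\ell(\beta y+O(1))/\ell(y+O(1)).
\]
If $\ka_n\to0$, taking $\beta=1/4$ and using monotonicity gives $\ell(z/2)/\ell(z)\to1$, so $\ell$ is slowly varying. If $\ell$ is regularly varying with index $\gamma\ge0$, the ratio tends to $\beta^\gamma$ for each $\beta\in(0,1]$. Monotonicity in $\beta$ then gives $\ka_n\to\sqrt2\max_{0<z\le1}z(1-z^\gamma)$, which is the stated value, and is zero for $\gamma=0$.

In (b), both $\rho_n(\tau_n)$ and $\rho_n(\tau_n\exp(T_n^\beta))$, for each $\beta<1$, tend to $(1-a)^{\gamma/2}$. This gives the limit. The last claim follows by passing to subsequences. \hfill$\Box$

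\pf{Proof of Corollary \ref{c2}.} The ``only if'' part is due to Szyszkowicz (1997); see also Remark 1 of CsSzW (2008). Suppose that $EX^2=\infty$. Choose integers $n_k$ increasing so fast that $u_k=\exp(e^k)/n_k$ satisfies
\[
u_1<1,\qquad(k+1)u_{k+1}\le k/n_k,\qquad\rho_{n_k}(u_k)=\si(\exp(e^k))/\si(n_k)\to0.
\]
Let $q^2(t)=kt$ on $[1/n_k,u_k]$, $q^2(t)=k/n_k$ on $(u_{k+1},1/n_k)$, and $q=1$ on $(u_1,1]$. Then $q$ is nondecreasing, $t^{1/2}/q(t)\to0$, and
\[
I(q,2)\le\log(1/u_1)+\sum_k(e^{-k}+e^{-2k})<\infty.
\]
By (\ref{N1}), $K_{n_k}(1/n_k,u_k)\to\sqrt2$. So $\limsup\ka_n\ge\sqrt2$, and Theorem \ref{t1}(b) excludes an error $o_P(1)$. \hfill$\Box$

\pf{Proof of Corollary \ref{c3}.} By (\ref{N1}), $K_n(1/n,u)-\sqrt{2\log\log[nu]}$ is bounded and tends to zero as $nu\to\infty$. Hence $\ka_n=m_n+O(1)$, and $\ka_n=m_n+o(1)$ if $m_n\to\infty$. The sequence $m_n$ is nondecreasing, with limit
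\[
\sup_k\big(1-\si(k)/\si(\infty)\big)\sqrt{2\log\log k}.
\]
This limit is finite exactly under the stated tail condition. Apply Theorem \ref{t1}(a) if it is finite and Theorem \ref{t1}(b) otherwise. \hfill$\Box$

\pf{Proof of Theorem \ref{t3}(b).} Since $\la_n=b_n/V_n\to_P1$, the conditions on $w$ are necessary by the argument used for Theorem \ref{t2}. Assume therefore that $w$ is bounded. Write $K(u,v)=N(wI_{[u,v]})$ and $K^*=K(1/n,1)$; the latter is nondecreasing in $n$. We claim that, for any constants $\la_n^0>0$,
\begin{equation}\label{claim}
\ka_n(\la_n^0)=o(1)\quad\Longrightarrow\quad K^*|\la_n-1|=o_P(1),
\end{equation}
and likewise with $O$ in place of $o$.

Assume the claim for now. If $\ka_n\to0$, take $\la_n^0=1$. If $\ka_n(\la_n)\to_P0$, choose suitable $\la_n^0$ among the values of $\la_n$. In either case (\ref{lip}) gives $\ka_n(\la_n)-\ka_n\to_P0$, so these two conditions are equivalent. The same argument applies to boundedness. The assertion then follows from Theorem \ref{t3}(a) and the proof of Theorem \ref{t2}.

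To prove the claim, we may assume $K^*\to\infty$. Put $h=(K^*)^4$, and let $m\le n$ be the least positive integer with $K(1/m,1)\ge K^*/3$. For large $n$ we have $m\ge2$ and
\[
K\Big(\frac1{m-1},1\Big)<K^*/3,\qquad K\Big(\frac1{mh},\frac1{m-1}\Big)\le A\sqrt{\log\log h}<K^*/3,
\]
the second bound by (\ref{N1}). Two applications of (\ref{N2}) show that $mh\le n$ and $K(1/n,1/(mh))\ge K^*/2$.

Now consider the sample size $n'=nm$, and put $k'=\ka_{n'}(\la_{n'}^0)$. Taking $u=1/(mh)$ and $u=1/m$ in the definition of $k'$ gives
\[
1-\la_{n'}^0\frac{\si(n/h)}{\si(n')}\le\frac{3k'}{K^*},\qquad\la_{n'}^0\frac{\si(n)}{\si(n')}-1\le\frac{3k'}{K^*}.
\]
Therefore $1-\si(n/h)/\si(n)\le6k'/K^*$.

With probability tending to one, $V_n^2$ equals $\widetilde V_n^2=\sum_{i\le n}X_i^2I(|X_i|\le\eta_n)$, whose mean is $b_n^2$. Split the summands at the level $\eta_{[n/h]}\le A\si(n)\sqrt{n/h}$. Bounding the upper part in $L_1$ and the lower part in $L_2$, we find
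\begin{align*}
E|\widetilde V_n^2-b_n^2|&\le2n\big(\si^2(n)-\si^2(n/h)\big)+\sqrt n\,\eta_{[n/h]}\,\si(n)\\
&\le Ab_n^2\big(k'/K^*+(K^*)^{-2}\big).
\end{align*}
Since $n'\ge n$, both forms of (\ref{claim}) follow. \hfill$\Box$

\pf{Proof of Corollary \ref{c4}.} We may take $d_n=b_n$. If $t^{1/2}/q(t)\to0$, then (\ref{wD}) shows that the left side differs by $o_P(1)$ from a variable distributed as
\[
\sup_{1/n\le t\le1}\rho_n(t)|W(t)|/q(t).
\]
As $\rho_n\le1$ and $\rho_n\to1$ pointwise, this tends to $\sup_{0<t\le1}|W(t)|/q(t)$ a.s.

Otherwise there are $t_k\to0$ with $\inf_kt_k^{1/2}/q(t_k)>0$. By (\ref{N1}) and Lemma \ref{l2}, $\sup_k|W(t_k)|/q(t_k)=\infty$ a.s. Convergence of finite-dimensional distributions then shows that the left side tends to infinity in probability. \hfill$\Box$

\section{Proof of Proposition \ref{p1}}

The construction makes $W$ independent of the large summands. These cause all the appreciable errors, and they do so in only $O_P(1)$ dyadic blocks. Constants in this section may depend on the law of $X$.

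\pf{Step 1: construction.} For $j\ge0$ put $s_j=\si(2^j)$ and $a_j=\eta_{2^j}$. Put $s_j=a_j=0$ for $j<0$, and let $v_j=s_j-s_{j-1}$. We have
\[
l(a_j)=s_j^2,\qquad A^{-1}2^{j/2}s_j\le a_j\le A2^{j/2}s_j,\qquad s_{j+1}/s_j\to1.
\]
In particular, $s_j^2\le A2^{j/8}$, and $s_{j+k}\le A2^{|k|/4}s_j$ for $j\ge0$ and all $k$.

Choose integers $0\le h_j\le j/2$, with $h_j$ and $j-h_j$ nondecreasing, such that $h_j\to\infty$ slowly enough for
\begin{equation}\label{h}
(h_j+1)^2u_j/s_j^2\to0,\qquad\mbox{where }u_j=s_{j+1}^2-s_{j-h_j}^2.
\end{equation}
Let $c_j=a_{j-h_j}$ and $p_j=P(|X|>c_j)$. Let $\mu_j$ and $\theta_j^2$ be the mean and variance of $X$ conditioned on $|X|\le c_j$. Fix $j_0$ with $p_j\le1/2$ for $j\ge j_0$. Since $c_j\ge2^{j/4}/A$, $EX=0$ and $E|X|^{3/2}<\infty$, we have for $j\ge j_0$
\begin{equation}\label{small}
p_j\le A2^{-j/4},\qquad|\mu_j|\le A2^{-j/8},\qquad|\theta_j^2-l(c_j)|\le A2^{-j/8}.
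\end{equation}

Independently for each $j\ge j_0$, take i.i.d.\ variables $\xi_i$, $2^j<i\le2^{j+1}$, with this conditional law. Couple the $\xi_i-\mu_j$ with standard normal $Y_i$ by Lemma \ref{l1}. Add independent standard normal $Y_i$ for $i\le2^{j_0}$. Interpolate by independent Brownian bridges to obtain a Wiener process with $W(k)=\sum_{i\le k}Y_i$.

Let $X_i'$ be i.i.d.\ copies of $X$, independent of everything so far. Set $X_i=X_i'$ for $i\le2^{j_0}$. For $2^j<i\le2^{j+1}$, $j\ge j_0$, set
\[
X_i=X_i'I(|X_i'|>c_j)+\xi_iI(|X_i'|\le c_j).
\]
The $X_i$ are i.i.d.\ with the law of $X$. Moreover,
\[
X_i=(\xi_i-\mu_j)+\zeta_i-\chi_i,
\]
where $\zeta_i$ and $\chi_i$ are the centered versions of $X_i'I(|X_i'|>c_j)$ and $\xi_iI(|X_i'|>c_j)$. The sequence $(\zeta_i)$ is independent of $W$.

Put $F(x)=S_{[x]}-\si(x)W(x)$, so that $D_n(x/n)=|F(x)|/(\si(n)\sqrt x)$. For $2^j\le x\le2^{j+1}$, with sums over $2^j<i\le x$, we have $F(x)-F(2^j)=\sum\zeta_i+r_j(x)$, where
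\begin{align*}
r_j(x)={}&\sum(\xi_i-\mu_j-\theta_jY_i)-\sum\chi_i+\theta_j\big(W([x])-W(x)\big)\\
&+(\theta_j-\si(x))W(x)+(s_j-\theta_j)W(2^j).
\end{align*}
Let $Z_j$ and $R_j$ be $2^{-j/2}$ times the suprema of $|\sum\zeta_i|$ and $|r_j(x)|$ over these $x$. Define $J$ by $2^J<n\le2^{J+1}$. Below, $j_0\le m\le J$, and $\gamma_m$ denotes quantities that do not depend on $n$ and tend to zero as $m\to\infty$.

\pf{Step 2: the terms $R_j$.} We have
\[
\frac{u_j}{(h_j+1)^2}\le\sum_{k\ge0}\frac{s_{j+1-k}^2-s_{j-k}^2}{(k+1)^2}.
\]
The sum of the right side over $j\le J$ is at most $2s_{J+1}^2\le A\si^2(n)$. By (\ref{h}), therefore,
\begin{equation}\label{u}
\sum_{j=m}^Ju_j^2\le\gamma_m\si^4(n).
\end{equation}

Apply Lemma \ref{l1} to the first sum in $r_j$, Kolmogorov's inequality to the second, and fourth moment bounds for Brownian maxima to the other three terms. Here $E\chi_i^2\le2p_js_j^2$ and $\theta_j^2\le2s_j^2$, while (\ref{small}) gives $(\theta_j-\si(x))^2\le u_j+A2^{-j/8}$ for $2^j\le x\le2^{j+1}$. For fixed $e>0$ and $j_0\le j\le J$, we obtain
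\[
P(R_j>e\si(n))\le A_e\Big\{\frac{E|X|^3I(|X|\le c_j)}{2^{j/2}\si^3(n)}+\frac{u_j^2}{\si^4(n)}+2^{-j/4}\Big\}.
\]
If $|X|\le c_J$ and $k\ge m$ is the first index with $c_k\ge|X|$, then
\[
\sum_{j=m}^J2^{-j/2}|X|^3I(|X|\le c_j)\le4\cdot2^{-k/2}c_kX^2\le A2^{-h_m/2}\si(n)X^2.
\]
Taking expectations, and using $l(c_J)\le\si^2(n)$ and (\ref{u}), we conclude that
\begin{equation}\label{R}
P\Big(\max_{m\le j\le J}R_j>e\si(n)\Big)\le A_e\gamma_m.
\end{equation}

\pf{Step 3: the terms $Z_j$.} Since $EX^2I(a_{i-1}<|X|\le a_i)\le2s_iv_i$, we have
\begin{align*}
2^{-j}EX^4I(|X|\le a_j)&\le As_j^3\sum_{i\le j}2^{i-j}v_i,\\
2^{j/2}E|X|I(|X|>a_j)&\le A\sum_{i>j}2^{(j-i)/2}v_i.
\end{align*}
Split $\zeta_i$ into two centered parts, according as $c_j<|X_i'|\le a_j$ or $|X_i'|>a_j$. The first has variance at most $u_j$. Use Doob's fourth moment inequality for the first part and Markov's inequality for the second. For $y>0$ and $j_0\le j\le J$, this gives
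\begin{equation}\label{Z}
P(Z_j>y\si(n))\le A(y^{-1}+y^{-4})\pi_j,\qquad\pi_j=\frac{u_j^2}{\si^4(n)}+\sum_{k\in\mathbb Z}2^{-|k|/2}\frac{v_{j+k}}{\si(n)}.
\end{equation}

Now $\sum_{j=j_1}^{j_2}v_{j+k}=s_{j_2+k}-s_{j_1+k-1}$. Also $\sum_k2^{-|k|/2}|s_{j+k}/s_j-1|\to0$ as $j\to\infty$, by dominated convergence. Together with (\ref{u}), these facts yield
\begin{equation}\label{pi}
\sum_{j=j_1}^{j_2}\pi_j\le A\frac{s_{j_2}-s_{j_1}}{\si(n)}+\gamma_m,\qquad m\le j_1\le j_2\le J.
\end{equation}

\pf{Step 4: conclusion.} Let $e=\ep/20$, and call $j\in[m,J]$ \emph{bad} if $Z_j>e\si(n)$. By (\ref{Z}) and (\ref{pi}), the expected number of bad indices is bounded in $n$. We choose constants so that, for all $n>2^m$, each of the following four statements fails with probability at most $e$.
\begin{itemize}
\item[(i)] $R_j\le e\si(n)$ for $m\le j\le J$.
\item[(ii)] Every bad $j$ satisfies $\delta\le s_j/\si(n)\le1-\delta$.
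\item[(iii)] $Z_j\le L_1\si(n)$ for $m\le j\le J$, and $|F(2^m)|\le2^{m/2}L_1\si(n)$.
\item[(iv)] For every bad $j$, $|W(x)|\le L_2\sqrt x$ on $[2^j,2^{j+H+1}]$. Here $H\ge1$ is an integer with $2^{-H/2}L_1\le e$.
\end{itemize}
For (i) and (ii), take $\delta>0$ small and $m$ large. Use (\ref{R}), and apply (\ref{Z}) and (\ref{pi}) to the two ranges of indices excluded in (ii). For (iii), take $L_1$ large and use (\ref{Z}) and (\ref{pi}) again. For (iv), the $Z_j$ are independent of $W$. So the probability of failure is at most the expected number of bad indices times
\[
P\Big(\sup_{1\le x\le2^{H+1}}|W(x)|/\sqrt x>L_2\Big),
\]
which is small for large $L_2$.

Choose $j_*\ge m+H$ so that $(1-\delta)s_{i+H+1}/s_i\le1-\delta/2$ for all $i\ge j_*-H$. Assume (i)--(iv), and let $2^j<x\le\min(2^{j+1},n)$ with $j\ge j_*$. Summing the block increments of $F$ gives
\[
D_n(x/n)\le2^{(m-j)/2}L_1+\frac1{\si(n)}\sum_{i=m}^j2^{(i-j)/2}(R_i+Z_i)\le4L_1+5e.
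\]
If none of $j-H,\ldots,j$ is bad, the middle expression is at most $13e<\ep$. Thus $D_n(x/n)>\ep$ implies that some $i\in[j-H,j]$ is bad. By (iv), (ii) and the choice of $j_*$, we then have
\[
|U_n(x/n)|\le L_2,\qquad\delta\le\rho_n(x/n)\le1-\delta/2.
\]
This proves (\ref{exc}), for large $L$, when $x>2^{j_*}$.

It remains to consider $1\le x\le2^{j_*}$. The supremum of $|F(x)|+|W(x)|$ over this range is a finite random variable that does not depend on $n$. If $EX^2=\infty$, then $\si(n)\to\infty$, and with probability tending to one the range contains no exceptional point. If $EX^2<\infty$, then $\rho_n(x/n)\ge\si(1)/\si(\infty)$ and $1/x\ge2^{-j_*}$. So (\ref{exc}) holds throughout the range with probability at least $1-e$, after enlarging $L$. For large $n$ the total probability of failure is at most $5e<\ep$, and the proposition follows. \hfill$\Box$

\bigskip
\begin{center}{\large\bf REFERENCES}\end{center}
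\begin{list}{}{\setlength{\leftmargin}{20pt}\setlength{\itemindent}{-20pt}\setlength{\itemsep}{1pt}}
\item Chibisov, D. (1964). Some theorems on the limiting behaviour of empirical distribution functions. {\it Selected Transl. Math. Statist. Probab.} {\bf 6}, 147--156.
\item Cs\"org\H{o}, M., Cs\"org\H{o}, S., Horv\'ath, L. and Mason, D.M. (1986). Weighted empirical and quantile processes. {\it Ann. Probab.} {\bf 14}, 31--85.
\item Cs\"org\H{o}, M. and Horv\'ath, L. (1988). Nonparametric methods for changepoint problems. In {\it Handbook of Statistics} {\bf 7}, 403--425. North-Holland, Amsterdam.
\item Cs\"org\H{o}, M., Norvai\v{s}a, R. and Szyszkowicz, B. (1999). Convergence of weighted partial sums when the limiting distribution is not necessarily Radon. {\it Stochastic Process. Appl.} {\bf 81}, 81--101.
\item Cs\"org\H{o}, M., Szyszkowicz, B. and Wang, Q. (2008). On weighted approximations in $D[0,1]$ with applications to self-normalized partial sum processes. {\it Acta Math. Hungar.} {\bf 121}, 307--332. arXiv:0711.1384.
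\item Dierickx, G. and Einmahl, U. (2018). A general Darling--Erd\H{o}s theorem in Euclidean space. {\it J. Theoret. Probab.} {\bf 31}, 1142--1165. arXiv:1608.04549.
\item Einmahl, U. (1989). The Darling--Erd\H{o}s theorem for sums of i.i.d.\ random variables. {\it Probab. Theory Related Fields} {\bf 82}, 241--257.
\item Einmahl, U. (2007). A generalization of Strassen's functional LIL. {\it J. Theoret. Probab.} {\bf 20}, 901--915. arXiv:math/0601613.
\item Gebelein, H. (1941). Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung. {\it Z. Angew. Math. Mech.} {\bf 21}, 364--379.
\item Major, P. (1979). An improvement of Strassen's invariance principle. {\it Ann. Probab.} {\bf 7}, 55--61.
\item Mijnheer, J. (1980). A strong approximation of partial sums of i.i.d.\ random variables with infinite variance. {\it Z. Wahrsch. Verw. Gebiete} {\bf 52}, 1--7.
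\item O'Reilly, N.E. (1974). On the weak convergence of empirical processes in sup-norm metrics. {\it Ann. Probab.} {\bf 2}, 642--651.
\item Sakhanenko, A.I. (1984). On estimates of the rate of convergence in the invariance principle. In {\it Advances in Probability Theory: Limit Theorems and Related Problems} (A.A. Borovkov, ed.), 124--135.
\item Sakhanenko, A.I. (1985). Convergence rate in the invariance principle for non-identically distributed variables with exponential moments. In {\it Advances in Probability Theory: Limit Theorems for Sums of Random Variables} (A.A. Borovkov, ed.), 2--73.
\item Szyszkowicz, B. (1997). Weighted approximations of partial sum processes in $D[0,\infty)$. II. {\it Studia Sci. Math. Hungar.} {\bf 33}, 305--320.
\end{list}

\end{document}
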